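\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\FB}{\mathrm{FB}}
\newcommand{\PFB}{\mathrm{PFB}}
\newcommand{\link}{\mathrm{link}}

\title{Pure flat braid groups, cyclic reduction, and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Genevois states that, for $n=7$ and for $n \geq 11$, no finite-index subgroup of the pure flat braid group $\PFB_n$ is a right-angled Artin group. We give a short proof of this theorem, based only on cyclic reduction of words and on elementary Bass--Serre theory. The argument is the same for all $n \geq 7$, so it also covers $n=8,9,10$. It applies without change to the commutator subgroup of the flat braid group $\FB_n$.
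\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
The \emph{right-angled Artin group} $A(\Gamma)$ of a graph $\Gamma$ has one generator for each vertex of $\Gamma$, and one relation for each edge, saying that its two endpoints commute. Requiring in addition that the generators have order two yields a \emph{right-angled Coxeter group}. Although the two presentations are very close, it is often hard to decide whether a given finite-index subgroup of a right-angled Coxeter group is a right-angled Artin group.

\medskip \noindent
This article deals with the case of the \emph{flat braid group}
$$\FB_n := \langle \sigma_1, \ldots, \sigma_{n-1} \mid \sigma_i^2=1 \ (1 \leq i \leq n-1), \ [\sigma_i,\sigma_j]=1 \ (|i-j| \geq 2) \rangle,$$
also called the twin group \cite{Khovanov} or the planar braid group \cite{Six}. Sending each $\sigma_i$ to the transposition $(i \ \, i+1)$ defines a morphism $\FB_n \to \mathrm{Sym}(n)$, whose kernel is the \emph{pure flat braid group} $\PFB_n$. This kernel is free for $n \leq 5$, and Mostovoy and Roque-M\'arquez showed that $\PFB_6$ is the free product of $71$ copies of $\mathbb{Z}$ and $20$ copies of $\mathbb{Z}^2$; see \cite{Six} for both facts. Naik, Nanda, and Singh expected the pattern to continue:

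\begin{conj}[\cite{NNS}]\label{conj}
The group $\PFB_n$ is a right-angled Artin group for all $n \geq 3$.
\end{conj}

\noindent
Genevois \cite{Genevois} refuted the conjecture in a strong form, by proving that $\PFB_n$ is not even virtually a right-angled Artin group when $n=7$ or $n \geq 11$. Our purpose is to give a simpler proof of his theorem. The proof makes no distinction between the values of $n$, so we obtain:

\begin{thm}\label{thm:Main}
If $n \geq 7$, then no finite-index subgroup of $\PFB_n$ is a right-angled Artin group.
\end{thm}

\noindent
Thus the statement of Conjecture~\ref{conj} holds exactly when $n \leq 6$. Genevois also asks whether $\FB_n$ has a right-angled Artin subgroup of finite index that is not contained in $\PFB_n$, and he proposes the commutator subgroup as a candidate. We do not answer the question, but our argument excludes this candidate:

\begin{thm}\label{thm:Commutator}
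If $n \geq 7$, then no finite-index subgroup of $[\FB_n,\FB_n]$ is a right-angled Artin group.
\end{thm}

\noindent
To our knowledge, Theorem~\ref{thm:Commutator} and the cases $n=8,9,10$ of Theorem~\ref{thm:Main} are new.

\paragraph{About the proof of Theorem~\ref{thm:Main}.} The only earlier proof we know, that of \cite{Genevois}, has two stages. For $n=7$, one excludes $\mathbb{Z}^3$, $\mathbb{F}_2 \times \mathbb{F}_2$, and hyperbolic surface groups as subgroups, in order to reduce to right-angled Artin groups defined by trees. These are then ruled out by computing the subgroup generated by the centralisers that are not virtually abelian. The case $n \geq 11$ is reduced to $n=7$ through a rigidity statement for maximal product subgroups, which relies on the structure theory of graph products and on acylindrical hyperbolicity.

\medskip \noindent
We use neither stage. Suppose that a right-angled Artin group $A$ has finite index in $\PFB_n$. Let $a$ and $b$ be suitable powers of $\sigma_1\sigma_2$ and $\sigma_5\sigma_6$. Each conjugate of the commuting pair $(a,b)$ determines an edge in the Bass--Serre tree of the splitting of $\FB_n$ that separates $\sigma_3$ from $\sigma_4$. Consider the conjugates whose two entries are cyclically reduced in $A$. There are finitely many of them, so their edges form a finite forest. But, given such a pair, one can keep either entry, move the other by a conjugate of $\sigma_3$ or $\sigma_4$, and cyclically reduce again. Since $A$ contains only pure braids, the reduction cannot bring us back to the initial edge. So our forest has no leaf, which is absurd.

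\medskip \noindent
The elements $\sigma_1\sigma_2$ and $\sigma_5\sigma_6$, and the special role of the pair $\sigma_3,\sigma_4$, are borrowed from the study of $\FB_7$ in \cite{Genevois}, although no result of that article is used. Apart from the basics of groups acting on trees \cite{Serre}, the only statement we quote is the existence of cyclic reductions (Fact~\ref{fact:Reduction}).

\section{Preliminaries on right-angled Artin groups}

\noindent
Fix a finite graph $\Gamma$. A \emph{letter} is a vertex of $\Gamma$ or its inverse, and $|g|$ denotes the word length of $g \in A(\Gamma)$. An element is \emph{cyclically reduced} if it has minimal length in its conjugacy class. So every conjugacy class contains at least one, and only finitely many, cyclically reduced elements. We say that a letter $x$ \emph{shortens} $g$ if $|x^{-1}gx|<|g|$. The following is classical; see \cite[p.~38]{Servatius}, or \cite[Section~3]{LeeLee}.

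\begin{fact}\label{fact:Reduction}
Every $g \in A(\Gamma)$ can be written as $khk^{-1}$, where $h$ is cyclically reduced and $|g|=|h|+2|k|$. In particular, if $g$ is not cyclically reduced, then some letter shortens it.
\end{fact}

\noindent
We need to cyclically reduce an element without disturbing another one. The next lemma can be read off from Servatius' description of centralisers \cite{Servatius}, and we do not claim it as new. We give a direct proof.

\begin{lemma}\label{lem:Reduce}
Let $u,w \in A(\Gamma)$ be two commuting elements, with $u$ cyclically reduced. There exists $c \in A(\Gamma)$ commuting with $u$ such that $cwc^{-1}$ is cyclically reduced.
\end{lemma}

\begin{proof}
It suffices to show that a letter $x$ that shortens $w$ commutes with $u$. Indeed, we can then replace $w$ with $x^{-1}wx$, and conclude by Fact~\ref{fact:Reduction} and induction on $|w|$.

\medskip \noindent
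For every vertex $v \in \Gamma$, the group $A(\Gamma)$ is the HNN extension of $\langle \Gamma \setminus \{v\} \rangle$ in which the stable letter $v$ centralises the subgroup $\langle \link(v) \rangle$ generated by the neighbours of $v$. Let $T_v$ be its Bass--Serre tree, with base vertex $o_v$. A word of minimal length for $g \in A(\Gamma)$ has no subword $v^{\pm 1} m v^{\mp 1}$ with $m \in \langle \link(v) \rangle$, so it contains exactly $d(o_v,go_v)$ letters $v^{\pm 1}$. Hence $|g|= \sum_{v} d(o_v,go_v)$.

\medskip \noindent
Now let $v$ be the vertex such that $x=v^{\pm 1}$, and set $o:=o_v$ and $p:=xo$. Then $[o,p]$ is an edge of $T_v$ with stabiliser $\langle \link(v) \rangle$. Since $x$ fixes $o_{v'}$ for every $v' \neq v$, we have
\begin{equation}\label{eq:Length}
|x^{-1}gx|-|g| = d(p,gp)-d(o,go) \quad \text{for every } g \in A(\Gamma).
\end{equation}
Let $M \subset T_v$ be the fixed subtree of $w$ if $w$ is elliptic, and its axis otherwise. If $\ell \geq 0$ denotes the translation length of $w$, then $d(q,wq)= \ell + 2d(q,M)$ for every vertex $q$. As $x$ shortens $w$, it follows from \eqref{eq:Length} that $o \notin M$ and that $[o,p]$ is the first edge of the geodesic from $o$ to $M$.

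\medskip \noindent
Because $u$ commutes with $w$, it preserves $M$. So $o$ and $uo$ are at the same distance from $M$, and $[uo,up]$ is the first edge of the geodesic from $uo$ to $M$. Suppose that $uo \neq o$. In a tree, a geodesic that starts by moving away from a subtree keeps moving away from it, so the geodesic from $o$ to $uo$ must begin with $[o,p]$ and end with $[up,uo]$. Then $d(p,up)=d(o,uo)-2$, and $x$ shortens $u$ by \eqref{eq:Length}, which is impossible. Therefore $u$ fixes $o$, and hence $p$ as well. Thus $u$ belongs to $\langle \link(v) \rangle$, and it commutes with $x$.
\end{proof}

\section{Splittings of flat braid groups}

\noindent
From now on, $n \geq 7$. Given a set of generators $\sigma_j$, killing all the others defines a retraction of $\FB_n$ onto the subgroup that this set generates. In particular, this subgroup has the obvious presentation. Set
$$G_i:= \langle \sigma_j \mid j \neq i \rangle \leq \FB_n.$$
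No defining relation involves both $\sigma_i$ and $\sigma_{i+1}$, so, for $1 \leq i \leq n-2$,
\begin{equation}\label{eq:Split}
\FB_n = G_i \underset{G_i \cap G_{i+1}}{\ast} G_{i+1}, \quad \text{where } G_i \cap G_{i+1} = \langle \sigma_j \mid j \neq i,i+1 \rangle.
\end{equation}

\begin{lemma}\label{lem:Centraliser}
For every $N \geq 1$, the centraliser of $(\sigma_1\sigma_2)^N$ in $\FB_n$ is contained in $G_3$, and the centraliser of $(\sigma_5\sigma_6)^N$ is contained in $G_4$.
\end{lemma}

\begin{proof}
The retraction onto the infinite dihedral group $\langle \sigma_1,\sigma_2 \rangle$ sends $G_2$ to a finite group and $(\sigma_1\sigma_2)^N$ to an element of infinite order. So $(\sigma_1\sigma_2)^N$ lies in no conjugate of $G_2$. In the Bass--Serre tree of \eqref{eq:Split} for $i=2$, it therefore fixes the vertex $G_3$ but no edge, and hence no other vertex. Its centraliser must then fix this vertex, i.e.\ lie in $G_3$.

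\medskip \noindent
Likewise, the retraction onto $\langle \sigma_5,\sigma_6 \rangle$ shows that $(\sigma_5\sigma_6)^N$ lies in no conjugate of $G_5$. So $G_4$ is the only vertex it fixes in the tree of \eqref{eq:Split} for $i=4$, and its centraliser lies in~$G_4$.
\end{proof}

\section{No right-angled Artin subgroup has finite index}

\noindent
Set $E:=G_3 \cap G_4 = \langle \sigma_j \mid j \neq 3,4 \rangle$. Both theorems from the introduction are instances of the following statement.

\begin{thm}\label{thm:General}
Let $n \geq 7$, and let $K$ be a normal subgroup of finite index in $\FB_n$ such that neither $K\sigma_3$ nor $K\sigma_4$ meets $E$. Then no finite-index subgroup of $K$ is a right-angled Artin group.
\end{thm}

\begin{proof}
Suppose that $A=A(\Gamma)$ has finite index in $K$. The graph $\Gamma$ is finite because $A$ is finitely generated. Since $A$ contains a finite-index normal subgroup of $\FB_n$, we can fix $N \geq 1$ such that $A$ contains all the $\FB_n$-conjugates of
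$$a:=(\sigma_1\sigma_2)^N \quad \text{and} \quad b:=(\sigma_5\sigma_6)^N.$$
Notice that $a$ commutes with $b$ and $\sigma_4$, and that $b$ commutes with $\sigma_3$.

\medskip \noindent
Let $T$ be the Bass--Serre tree of $\FB_n = G_3 \ast_E G_4$. Its edges are the cosets $gE$, and the endpoints of $gE$ are $gG_3$ and $gG_4$. Call an element $g \in \FB_n$ \emph{good} if $gag^{-1}$ and $gbg^{-1}$ are both cyclically reduced in $A$. Call an edge of $T$ \emph{good} if it equals $gE$ for some good $g$.

\begin{claim}\label{claim:Finite}
The set of good edges is non-empty and finite.
\end{claim}

\noindent
Choose $h \in A$ such that $hah^{-1}$ is cyclically reduced. Applied to $hah^{-1}$ and $hbh^{-1}$, Lemma~\ref{lem:Reduce} yields $c \in A$ such that $ch$ is good.

\medskip \noindent
As $A$ has finite index in $\FB_n$, the $\FB_n$-conjugates of $a$ and $b$ fall into finitely many conjugacy classes of $A$, so only finitely many of them are cyclically reduced. Moreover, the pair $(gag^{-1},gbg^{-1})$ determines the edge $gE$, since an element commuting with both $a$ and $b$ lies in $G_3 \cap G_4=E$ by Lemma~\ref{lem:Centraliser}. This proves Claim~\ref{claim:Finite}.

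\begin{claim}\label{claim:NoLeaf}
Each endpoint of a good edge belongs to another good edge.
\end{claim}

\noindent
Let $g$ be good. The elements
$$u:= (g\sigma_4)\, a\, (g\sigma_4)^{-1} = gag^{-1} \quad \text{and} \quad w:= (g\sigma_4)\, b\, (g\sigma_4)^{-1}$$
of $A$ commute, and $u$ is cyclically reduced. By Lemma~\ref{lem:Reduce}, there exists $c \in A$ commuting with $u$ such that $h:=cg\sigma_4$ is good. Consider
$$g^{-1}h = (g^{-1}cg) \, \sigma_4.$$
Both factors on the right commute with $a$, so $g^{-1}h \in G_3$ by Lemma~\ref{lem:Centraliser}. On the other hand, $g^{-1}h \in K\sigma_4$ because $K$ is normal, so $g^{-1}h \notin E$. Hence $hE$ is a good edge that contains the vertex $gG_3$ and differs from $gE$. Exchanging $(a,\sigma_4,G_3)$ with $(b,\sigma_3,G_4)$ gives the same conclusion at the vertex $gG_4$. This proves Claim~\ref{claim:NoLeaf}.

\medskip \noindent
By the two claims, the good edges form a non-empty finite subgraph of $T$ in which every vertex has degree at least two. Such a graph contains a cycle, but $T$ is a tree.
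\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
The permutation induced by an element of $E$ fixes $4$, whereas the transpositions $(3\ 4)$ and $(4\ 5)$ induced by $\sigma_3$ and $\sigma_4$ do not. So Theorem~\ref{thm:General} applies to $K= \PFB_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Commutator}.]
The images of $\sigma_1, \ldots, \sigma_{n-1}$ form a basis of the abelianisation $(\mathbb{Z}/2\mathbb{Z})^{n-1}$ of $\FB_n$, so the images of $\sigma_3$ and $\sigma_4$ lie outside the image of $E$. So Theorem~\ref{thm:General} applies to $K=[\FB_n,\FB_n]$.
\end{proof}

\end{document}
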